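\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=black}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim}{Claim}
\newtheorem{problem}{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Cal}{Cal}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\newcommand{\trn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1
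    \vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\numberwithin{equation}{section}

\begin{document}

\title[The unitization of $\K(c_0)$ is a Calkin algebra]{A short proof that the unitization of $\K(c_0)$ is a Calkin algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motakis and Puglisi showed that the unitization of $\K(c_0)$ is isomorphic to the Calkin algebra $\LL(X)/\K(X)$ of a Banach space $X$. We give a short, self-contained proof. It uses a single Bourgain-Delbaen recursion, with coordinates in a module over the algebra, and it assumes neither the Argyros-Haydon theorem nor the theory of Argyros-Haydon sums. The isomorphism obtained is isometric. The same proof applies to the unitization of $\K(\ell_2)$ and to every separable unital AF $C^*$-algebra.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $\LL(X)$ for the bounded operators on a Banach space $X$ and $\K(X)$ for the compact ones. The quotient $\Cal(X)=\LL(X)/\K(X)$ is named after Calkin, who studied it for Hilbert space (\cite{C}). The search for spaces with a prescribed Calkin algebra began when Argyros and Haydon (\cite{AH}) obtained the scalar field, by joining the construction of Bourgain and Delbaen (\cite{BD}) to the methods of Schlumprecht (\cite{S}) and Gowers and Maurey (\cite{GM1}). Later examples include the convolution algebra $\ell_1(\N_0)$ (\cite{T}), the finite-dimensional semisimple complex algebras (\cite{KL}), the algebras $C(K)$ with $K$ compact metric (\cite{MPZ} and \cite{M}), and bounded inverse limits of finite-dimensional algebras (\cite{LS}). Our purpose is to give a simpler proof of the following result of Motakis and Puglisi (\cite{MP}).

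\begin{theorem*}
The unitization of $\K(c_0)$ is isomorphic, as a Banach algebra, to the Calkin algebra of a Banach space.
\end{theorem*}

In the precise form of this result in \cite{MP}, the isomorphism is isometric on the ideal $\K(c_0)$ after a renorming of the space. Ours is isometric on the whole subalgebra $\C I\oplus\K(c_0)$ of $\LL(c_0)$.

The proof in \cite{MP} places one construction inside another: the space is an Argyros-Haydon sum, in the sense of Zisimopoulou (\cite{Z}), of Argyros-Haydon spaces. That proof imports from \cite{Z} the description of the operators on such sums, which rests on the basic inequality and on estimates in mixed-Tsirelson spaces. It then shows that the inner and outer constructions are incomparable, and it identifies the quotient algebra by a comparison, modulo compact operators, with a $c_0$-sum. None of these steps occurs below. We construct one space, with a finite-dimensional decomposition $(\Z_n)_{n=1}^\infty$, and we quote nothing deeper than the Hahn-Banach theorem.

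The principle is the following. The algebra $A=\C I\oplus\K(c_0)$ is the closure of the union of the finite-dimensional algebras $A_p$ spanned by $I$ and the $p\times p$ matrices. We let each $\Z_n$ be an $A_n$-module, and we put one algebraic rule into the Bourgain-Delbaen recursion: \emph{a map that is appended to a coordinate of rank $p$ must be $A_p$-linear}. This has two effects.
\begin{enumerate}[label=(\roman*),leftmargin=23pt]
\item The algebra $A_p$ acts on the $p$-th tail of the space, with a bound independent of $p$. Tails have finite codimension, so $A$ maps into the Calkin algebra.
\item There are still enough maps to separate a vector $Tx$ from the orbit $A_px$. A coding argument then forces every operator $T$ to act, asymptotically, like an element of $A$.
\end{enumerate}
The basic inequality is replaced by one short induction, Proposition \ref{sums}. Since the argument sees only the subalgebras $A_p$ and the projections onto them, we write it for any algebra with this structure (Assumption \ref{algebra}). It therefore also answers the questions in \cite[Section 7]{MP} about the unitizations of $\K(\ell_2)$ and of $\K(V)$, for $V$ with a shrinking basis. The space in \cite{MP} has the further feature that its dual is isomorphic to $\ell_1$. This is not part of the theorem, and we do not claim it for our space.

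Although everything is proved here, many of the ideas are inherited. Proposition \ref{BD} is the estimate of Bourgain and Delbaen. Weights, ages, the evaluation analysis, the test for compactness on rapidly increasing sequences, and the two-step argument of Section \ref{operators} are streamlined from \cite{AH}, and the coding goes back to Maurey and Rosenthal (\cite{MR}). The plan of building an algebra into such a space comes from \cite{GM2} and \cite{T}. Constraints that tighten with the rank were used in \cite{M} to make diagonal operators bounded; an isometry is obtained there by renorming as well. The construction closest to ours is that of Liu and Shen (\cite{LS}). They already use finite-dimensional algebras and their duals as fibres, approximate $Tx$ by the orbit of $x$, and read off the coefficient of $T$ from vectors carrying the unit. Their algebras are determined by finite-dimensional \emph{quotients}, which excludes the unitization of $\K(c_0)$, since its finite-dimensional representations all vanish on $\K(c_0)$. The rule above is what permits the use of \emph{subalgebras} instead.

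We define the space in Section \ref{space}. In Section \ref{calkin} we deduce the Theorem from three properties of rapidly increasing sequences, whose proofs occupy Sections \ref{ris} and \ref{operators}.

\section{The space $\Z_A$}
\label{space}

This section isolates what we need to know about the algebra $A$, defines the space $\Z_A$, and shows that the subalgebras $A_p$ act on its tails. The scalars may be real or complex.

\subsection{The algebra and its module}

\begin{assumption}
\label{algebra}
$A$ is a Banach algebra with a unit $1$ of norm one, and $A_1\subset A_2\subset\cdots$ are finite-dimensional subalgebras that contain $1$ and have dense union. There are linear projections $E_n$ of $A$ onto $A_n$ such that $\Lambda=\sup_n\|E_n\|<\infty$, $E_pE_n=E_p$ for $p\leq n$, and
\[E_n(ca)=E_n(c)a\quad\text{for }c\in A\text{ and }a\in A_n.\]
\end{assumption}

\begin{remark}
\label{examples}
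The unitization of $\K(c_0)$, with the operator norm, satisfies this assumption. Indeed, let $Q_n$, $n\in\N$, be the basis projections of $c_0$, and put
\[E_n(\lambda I+K)=\lambda I+Q_nKQ_n\quad\text{and}\quad A_n=E_n(A).\]
The algebraic identities are immediate. The maps $E_n$ are uniformly bounded because $|\lambda|\leq\|\lambda I+K\|$, and $Q_nKQ_n\to K$ because the basis is shrinking. Here $c_0$ may be replaced by any space with a shrinking basis. A separable unital AF $C^*$-algebra also satisfies the assumption: choose conditional expectations $A_{n+1}\to A_n$, compose them, and extend by continuity.
\end{remark}

\begin{notation}
Let $M=(A\oplus A^*)_\infty$. This is a left $A$-module under
\[a(c,\varphi)=(ac,a\varphi),\quad\text{where }(a\varphi)(c')=\varphi(c'a),\]
and $\|au\|\leq\|a\|\|u\|$ for $a\in A$ and $u\in M$. The finite-dimensional subspaces
\[M_n=\{(c,\varphi\circ E_n):c\in A_n,\ \varphi\in A_n^*\}\]
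increase with $n$ and satisfy $A_nM_n\subset M_n$, by Assumption \ref{algebra}. We also fix the increasing sequences of integers
\[m_j=2^{2^j}\quad\text{and}\quad n_j=3m_j^3\,n_{j-1}^{2^j+1},\quad j\in\N,\]
where $n_0=1$. Thus $m_1=4$ and $m_{j+1}=m_j^2$.
\end{notation}

\subsection{Definition of the space}
By recursion on $q\in\N$ we define finite sets $\Delta_q$. An element of $\Delta_q$ has \emph{rank} $q$, and it will be given a \emph{weight} in $\{1,\ldots,q\}$ and an \emph{age}. We put
\[\Gamma_q=\Delta_1\cup\cdots\cup\Delta_q\quad\text{and}\quad\Z_q=M_q^{\Delta_q},\]
and we denote by $d_\gamma:\Z_q\to M_q$, $\gamma\in\Delta_q$, the coordinate maps. For an interval $J$ of $\N$, $\Z_J$ is the \emph{algebraic} direct sum of the $\Z_q$, $q\in J$, and $P_J$ is the natural projection onto it. A linear map defined on some of the summands is always extended by zero to the others. The algebra $A_p$ acts coordinatewise on $\Z_q$ for $q\geq p$, and hence on $\Z_{[p,\infty)}$.

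Together with each $\gamma\in\Delta_q$ we define an even integer $\sigma(\gamma)$ and a linear map $e_\gamma:\Z_{[1,q]}\to M_q$ that agrees with $d_\gamma$ on $\Z_q$. By this triangularity,
\begin{equation}
\label{triangular}
x\mapsto(e_\gamma x)_{\gamma\in\Gamma_q}\quad\text{is a bijection of }\Z_{[1,q]}\text{ onto }\prod_{\gamma\in\Gamma_q}M_{\rank(\gamma)},
\end{equation}
under which $\Z_{(p,q]}$ corresponds to the families that vanish on $\Gamma_p$. In particular, the seminorm $\|x\|_{\Gamma_q}=\max_{\gamma\in\Gamma_q}\|e_\gamma x\|$ is a norm on $\Z_{[1,q]}$.

Suppose that all of this has been done for the ranks less than $q$. For $1\leq p<q$, call a linear map $b:\Z_{[1,q)}\to M_q$ \emph{$(p,q)$-admissible} if
\begin{enumerate}[label=(\alph*),leftmargin=23pt]
\item $b$ vanishes on $\Z_{[1,p]}$,
\item $\|bx\|\leq\|x\|_{\Gamma_{q-1}}$ for all $x$, and
\item $b(ax)=a(bx)$ for $a\in A_p$ and $x\in\Z_{(p,q)}$.
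\end{enumerate}
These maps form a bounded subset of a finite-dimensional space. Choose a finite set $B_{p,q}$ of them that is a $1/q$-net for the operator norm induced by $\|\cdot\|_{\Gamma_{q-1}}$. The set $\Delta_q$ has two kinds of elements.
\begin{enumerate}[label=(\roman*),leftmargin=23pt]
\item The pairs $\gamma=(q,j)$ with $1\leq j\leq q$. Such a $\gamma$ has weight $j$ and age $0$, and $e_\gamma=d_\gamma$.
\item The triples $\gamma=(q,\xi,b)$, where $\xi$ has some rank $p<q$, some weight $j$, and age less than $n_j$, and $b$ is a $(p,q)$-admissible map such that
\begin{itemize}
\item if $j$ is even, then $b\in B_{p,q}$;
\item if $j$ is odd, then $b=e_\eta$ for some $\eta\in\Gamma_{q-1}$ of weight $\sigma(\xi)$.
\end{itemize}
Such a $\gamma$ has weight $j$, its age is one more than that of $\xi$, and
\[e_\gamma=d_\gamma+e_\xi+\frac{1}{m_j}b.\]
\end{enumerate}
To finish the step, extend $\sigma$ to an injection of $\Gamma_q$ into the even integers such that $\sigma(\gamma)\geq n_q$ for $\gamma\in\Delta_q$.

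Let $\Gamma=\bigcup_q\Gamma_q$. For $x\in\Z_{[1,\infty)}$ and $j\in\N$ put
\[\|x\|=\sup_{\gamma\in\Gamma}\|e_\gamma x\|\quad\text{and}\quad|x|_j=\sup\{\|e_\gamma x\|:\gamma\in\Gamma\text{ has weight }j\}.\]
These quantities are finite by Proposition \ref{BD} below. The space $\Z_A$ is the completion of $(\Z_{[1,\infty)},\|\cdot\|)$.

\subsection{Evaluation analysis and the action of $A_p$}
An element $\gamma$ of weight $j$ and age $\ell$ is the last term of a unique chain $\xi_0=(p_0,j)$, $\xi_r=(p_r,\xi_{r-1},b_r)$, $1\leq r\leq\ell$. Here $\ell\leq n_j$ and $j\leq p_0<\cdots<p_\ell$. Unfolding the definition gives the \emph{evaluation analysis}
\begin{equation}
\label{analysis}
e_\gamma=\sum_{r=0}^\ell d_{\xi_r}+\frac{1}{m_j}\sum_{r=1}^\ell b_r,\quad\text{where }b_r=b_rP_{(p_{r-1},p_r)}.
\end{equation}
In particular, $e_\gamma$ coincides with $b_r/m_j$ on $\Z_{(p_{r-1},p_r)}$.

\begin{proposition}
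\label{BD}
Let $x\in\Z_{[1,q]}$. Then $\|x\|\leq2\|x\|_{\Gamma_q}$ and, for every $j\in\N$,
\begin{equation}
\label{local}
|x|_j\leq\max\{\|e_\xi x\|:\xi\in\Gamma_q\text{ has weight }j\}+\frac{\|x\|}{m_j},
\end{equation}
where the maximum of the empty set is zero.
\end{proposition}

\begin{proof}
Let $\gamma\in\Gamma_n$ have the analysis \eqref{analysis}. If $p_0>q$ then $e_\gamma x=0$. Otherwise, let $s$ be the last index with $p_s\leq q$. Then $e_\gamma x=e_{\xi_s}x+b_{s+1}x/m_j$, the second term being absent if $s=\ell$. Hence
\[\|e_\gamma x\|\leq\|e_{\xi_s}x\|+\|x\|_{\Gamma_n}/m_j.\]
It follows that $\|x\|_{\Gamma_n}\leq\|x\|_{\Gamma_q}+\|x\|_{\Gamma_n}/4$ for every $n$, which gives the first assertion. The same display gives \eqref{local}.
\end{proof}

Consequently $\|P_{[1,q]}x\|\leq2\|x\|_{\Gamma_q}\leq2\|x\|$ for all $x$, and $(\Z_q)_{q=1}^\infty$ is a finite-dimensional decomposition of $\Z_A$. The maps $e_\gamma$ and all admissible maps are contractions on $\Z_A$, and therefore $\|d_\gamma\|\leq3$.

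\begin{proposition}
\label{action}
If $a\in A_p$ and $x\in\Z_{[p,\infty)}$ then $\|ax\|\leq2\|a\|\|x\|$.
\end{proposition}

\begin{proof}
Assume $\|a\|\leq1$ and let $\gamma$ have the analysis \eqref{analysis}. We have $d_{\xi_r}(ax)=a(d_{\xi_r}x)$ for all $r$. We also have $b_r(ax)=a(b_rx)$ if $p\leq p_{r-1}$, by admissibility, and if $p\geq p_r$, since both sides then vanish. At most one $r$ remains, so
\[\|e_\gamma(ax)-a(e_\gamma x)\|\leq(\|ax\|+\|x\|)/4.\]
Taking the supremum over $\gamma$, we get $\|ax\|\leq\|x\|+(\|ax\|+\|x\|)/4$.
\end{proof}

\section{The Calkin algebra of $\Z_A$}
\label{calkin}

Here we state three properties of rapidly increasing sequences and derive the main result from them. As usual, $(x_k)$ is a \emph{block sequence} if $x_k\in\Z_{J_k}$ for some finite intervals $J_1<J_2<\cdots$.

\begin{definition}
For $x\in\Z_{[1,\infty)}$ let
\[H(x)=\{j\in\N:|x|_j>1/m_j\}.\]
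A \emph{rapidly increasing sequence} (RIS) is a block sequence $(x_k)_{k=1}^\infty$ in the unit ball such that each $j\in\N$ belongs to $H(x_k)$ for only finitely many $k$.
\end{definition}

A subsequence of a RIS is a RIS. So is the termwise average of two of them, provided that it is a block sequence. We prove the first two parts of the next theorem in Section \ref{ris} and the third in Section \ref{operators}.

\begin{theorem}
\label{structure}
Let $T\in\LL(\Z_A)$.
\begin{enumerate}[label=(\roman*),leftmargin=25pt]
\item\label{null} Every RIS is weakly null.
\item\label{test} If $Tx_k\to0$ for every RIS $(x_k)$, then $\|TP_{(n,\infty)}\|\to0$, and so $T$ is compact.
\item\label{orbit} For every RIS $(x_k)$ and $\e>0$ there is $p\in\N$ such that, for all large $k$, $\dist(Tx_k,A_px_k)\leq\e$.
\end{enumerate}
\end{theorem}

The following vectors will tell us which element of $A$ an operator represents.

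\begin{notation}
Let $w_n\in\Z_n$ have the value $(1,0)\in M_n$ at the coordinate $(n,n)\in\Delta_n$ and the value zero at all others. Let $\kappa_n:\Z_A\to A_n$ be the first component of the contraction $e_{(n,n)}=d_{(n,n)}$.
\end{notation}

Let $a\in A_n$. The only $\xi\in\Gamma_n$ at which $e_\xi(aw_n)$ can be non-zero is $(n,n)$, where the value is $(a,0)$. By \eqref{local}, $|aw_n|_j\leq\|aw_n\|/m_j$ for $j\neq n$, and $|aw_n|_n\leq\|a\|+\|aw_n\|/m_n$. Therefore
\begin{equation}
\label{probe}
\kappa_n(aw_n)=a,\qquad\|aw_n\|\leq\frac{\|a\|}{1-1/m_n}\leq2\|a\|,
\end{equation}
and $H(w_n/2)\subset\{n\}$. Thus $(w_n/2)$ is a RIS.

By Remark \ref{examples}, the next statement contains the Theorem of the introduction.

\begin{theorem}
\label{main}
Let $A$ satisfy Assumption \ref{algebra}. Then $\Z_A$ has an equivalent norm for which $\Cal(\Z_A)$ is isometrically isomorphic to $A$ as a Banach algebra.
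\end{theorem}

\begin{proof}
For $a\in A_p$, Proposition \ref{action} shows that $L_{a,p}x=aP_{[p,\infty)}x$ defines an operator on $\Z_A$ of norm at most $6\|a\|$. We have $L_{1,1}=I$ and $L_{a,p}L_{c,q}=L_{ac,\max\{p,q\}}$. Hence
\[\trn{x}=\sup\{\|L_{a,p}x\|:p\in\N,\ a\in A_p,\ \|a\|\leq1\}\]
satisfies $\|x\|\leq\trn{x}\leq6\|x\|$ and $\trn{L_{a,p}}\leq\|a\|$. By \eqref{probe}, $\trn{w_n}\to1$. Give $\Cal(\Z_A)$ the quotient norm induced by $\trn{\cdot}$. Changing $p$ changes $L_{a,p}$ by an operator of finite rank. So $a\mapsto L_{a,p}+\K(\Z_A)$ is a well defined homomorphism on $\bigcup_pA_p$, and it extends to a contractive homomorphism $\pi:A\to\Cal(\Z_A)$.

We next find a contractive left inverse of $\pi$. Let $T\in\LL(\Z_A)$ and $\e>0$. By Theorem \ref{structure}\,\ref{orbit} there are $p$ and $a_n\in A_p$ such that $\|Tw_n-a_nw_n\|\leq\e$ for large $n$, and then $\|\kappa_nTw_n-a_n\|\leq\e$. As $A_p$ is finite dimensional and $\e$ is arbitrary, the bounded sequence $(\kappa_nTw_n)$ is relatively compact in $A$. We may therefore fix a free ultrafilter $\mathcal{U}$ on $\N$ and define a linear map $\Phi:\LL(\Z_A)\to A$ by
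\[\Phi(T)=\lim_{n\to\mathcal{U}}\kappa_nTw_n.\]
Then $\|\Phi(T)\|\leq\trn{T}$ and $\Phi(L_{a,p})=a$. Since $(w_n)$ is weakly null, $\Phi$ vanishes on $\K(\Z_A)$, and so it induces a contractive left inverse of $\pi$. The proof will be complete once we show that $\Phi(T)=0$ only for compact $T$.

Suppose that $\Phi(T)=0$ and $T$ is not compact. By Theorem \ref{structure}\,\ref{test} there is a RIS $(x_k)$ with $\inf_k\|Tx_k\|>0$. Note that $\kappa_nz=\kappa_nP_{\{n\}}z\to0$ for each $z\in\Z_A$. After passing to a subsequence of $(x_k)$, we can thus choose integers $l_k$ such that $x_1,w_{l_1},x_2,w_{l_2},\ldots$ is a block sequence and
\[\|\kappa_{l_k}Tw_{l_k}\|+\|\kappa_{l_k}Tx_k\|\leq1/k.\]
Let $(z_k)$ be either of the sequences $(w_{l_k})$ and $(w_{l_k}+x_k)$. Then $\|z_k\|\leq3$ and $(z_k/4)$ is a RIS. Given $\e>0$, take $p$ and $a_k\in A_p$ with $\|Tz_k-a_kz_k\|\leq\e$ for large $k$. Since $\kappa_{l_k}(a_kz_k)=a_k$, we obtain $\|a_k\|\leq\e+1/k$, and Proposition \ref{action} yields $\limsup_k\|Tz_k\|\leq7\e$. So $Tz_k\to0$ for both sequences. Subtracting, we get $Tx_k\to0$, a contradiction.
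\end{proof}

\section{Rapidly increasing sequences}
\label{ris}

In this section we estimate sums of block vectors and prove the first two parts of Theorem \ref{structure}. The algebra plays no role here. Given vectors $x_k$ and a finite set $F$ of indices, we write $x_F=\sum_{k\in F}x_k$. The next proposition says that, to bound a sum of length $n_j$, it is enough to test the weights $h\geq j$.

\begin{proposition}
\label{sums}
Let $j\in\N$, let $\delta\geq m_j^{-2}$, and let $(x_k)_{k=1}^{n_j}$ be a block sequence in the unit ball. Assume that
\[|x_F|_h\leq3+\delta\,\#F\quad\text{for all }h\geq j\text{ and all intervals }F\subset[1,n_j].\]
Then $x=\sum_{k=1}^{n_j}x_k$ satisfies $\|x\|\leq2\delta n_j$ and, for $h<j$, $|x|_h\leq2\delta n_j/m_h$.
\end{proposition}

\begin{proof}
Put $L=n_{j-1}$ and $\delta_t=\max\{\delta,4^{-t}\}$. We show by induction on $t\geq0$ that
\begin{equation}
\label{induction}
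\|x_F\|\leq3L^t+\delta_t\,\#F\quad\text{for all intervals }F\subset[1,n_j].
\end{equation}
For $t=0$ this follows from the triangle inequality. Assume it for $t$, and let $\gamma$ have weight $h<j$ and a chain with ranks $p_0<\cdots<p_\ell$, so that $\ell\leq L$. Let $x_k\in\Z_{J_k}$, where $J_1<J_2<\cdots$. At most $L+1$ of the intervals $J_k$ contain some $p_r$, and for these we use $\|e_\gamma x_k\|\leq1$. Any other $k\in F$ with $e_\gamma x_k\neq0$ lies in one of the $\ell$ intervals $F_r=\{k\in F:J_k\subset(p_{r-1},p_r)\}$, and $\|e_\gamma x_{F_r}\|\leq\|x_{F_r}\|/m_h$ by \eqref{analysis}. Applying \eqref{induction} to each $F_r$, we get
\begin{equation}
\label{step}
|x_F|_h\leq L+1+\frac{3L^{t+1}+\delta_t\,\#F}{m_h}\leq3L^{t+1}+\frac{\delta_t\,\#F}{m_h}\quad\text{for }h<j.
\end{equation}
As $\delta_t/m_h\leq\delta_{t+1}$, this and the hypothesis give \eqref{induction} for $t+1$.

Now take $t=2^j$. Then $\delta_t=\delta$ and $3L^{t+1}=n_j/m_j^3\leq\delta n_j/m_j$, so \eqref{step} gives $|x|_h\leq2\delta n_j/m_h$ for $h<j$. For $h\geq j$ we have $|x|_h\leq3+\delta n_j\leq2\delta n_j$.
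\end{proof}

\begin{remark}
\label{disjoint}
If $x$ is in the unit ball of $\Z_{[1,q]}$ then $H(x)\subset[1,q]$, by \eqref{local}. Hence every RIS has a subsequence for which the sets $H(x_k)$ are pairwise disjoint. For any vectors $x_k$ in the unit ball with pairwise disjoint sets $H(x_k)$, we have
\begin{equation}
\label{one exception}
|x_F|_h\leq1+\#F/m_h\quad\text{for all }h\text{ and }F.
\end{equation}
So Proposition \ref{sums} applies, with $\delta=1/m_j$, to any $n_j$ terms of such a subsequence.
\end{remark}

\begin{proof}[Proof of Theorem \ref{structure}\,\ref{null}]
By Remark \ref{disjoint}, for each $j$, every subsequence of a RIS has $n_j$ terms whose average has norm at most $2/m_j$. Thus no functional $f$ satisfies $\re f(x_k)\geq1$ for infinitely many $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}\,\ref{test}]
If the conclusion fails, there are successive intervals $(p_k,q_k]$ and $x_k\in\Z_{(p_k,q_k]}$ with $\|x_k\|\leq1/2$ and $\inf_k\|Tx_k\|>0$. For $j\in\N$, use \eqref{triangular} to write $x_k=u_{k,j}+v_{k,j}$ in $\Z_{(p_k,q_k]}$ in such a way that, for $\gamma\in\Gamma_{q_k}$,
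\[e_\gamma u_{k,j}=\begin{cases}e_\gamma x_k&\text{if $\gamma$ has weight at most $j$,}\\0&\text{otherwise.}\end{cases}\]
By Proposition \ref{BD}, both summands lie in the unit ball, $H(u_{k,j})\subset[1,j]$, and $H(v_{k,j})\subset(j,\infty)$. For fixed $j$ the sets $H(u_{k,j}/m_j)$ are empty, so $(u_{k,j}/m_j)_k$ is a RIS and $\lim_kTu_{k,j}=0$. Choose $k_1<k_2<\cdots$ with $Tu_{k_j,j}\to0$. The sequence $(v_{k_j,j})_j$ is a RIS, so $Tv_{k_j,j}\to0$ as well. Then $Tx_{k_j}\to0$, a contradiction.
\end{proof}

\section{Operators on $\Z_A$}
\label{operators}

It remains to prove Theorem \ref{structure}\,\ref{orbit}. Throughout this section we suppose that it fails, and we fix $T\in\LL(\Z_A)$, a RIS $(x_k)$, and $\e>0$ such that
\begin{equation}
\label{far}
\text{for every }p\in\N,\quad\dist(Tx_k,A_px_k)>\e\text{ for infinitely many }k.
\end{equation}
Chains of even weight will produce coordinates that detect $Ty$ but not $y$. A chain of odd weight will add these up and show that $T$ is unbounded.

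We make two reductions. First, by Remark \ref{disjoint}, we may assume that the sets $H(x_k)$ are pairwise disjoint. To preserve \eqref{far}, choose the $p$-th term $x$ of the subsequence so that $\dist(Tx,A_px)>\e$.

Second, we may assume that
\begin{equation}
\label{banded}
\text{for every }p\in\N,\quad Tx_k\in\Z_{(p,\infty)}\text{ for all large }k.
\end{equation}
(Recall that vectors in $\Z_{(p,\infty)}$ are finitely supported.) Indeed, parts \ref{null} and \ref{test} of Theorem \ref{structure}, applied to the finite rank operators $P_{\{n\}}T$, give integers $s_n$ with $\|P_{\{n\}}TP_{(s_n,\infty)}\|\leq2^{-n}$. Put $T'=T-\sum_nP_{\{n\}}TP_{(s_n,\infty)}$, and choose $t_n$ with $\|P_{(t_n,\infty)}T'P_{\{n\}}\|\leq2^{-n}$. Then $T''=T'-\sum_nP_{(t_n,\infty)}T'P_{\{n\}}$ is a compact perturbation of $T$ whose matrix $(P_{\{m\}}T''P_{\{n\}})_{m,n}$ has finitely many non-zero entries in each row and in each column. So $T''$ satisfies \eqref{banded}. As $(x_k)$ is weakly null, $T''$ also satisfies \eqref{far} with $\e/2$ in place of $\e$.

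With these reductions made, put $\theta=\e/(16\Lambda)$, and let $\tau$ be the norm-one functional on $M$ given by $\tau(c,\varphi)=\varphi(1)$.

\begin{proposition}
\label{separation}
For all $p,j\in\N$ there are $k\in\N$, $q>p$, and $b\in B_{p,q}$ such that
\[x_k,Tx_k\in\Z_{(p,q)},\quad\|bx_k\|\leq1/m_j,\quad\text{and}\quad\re\tau(bTx_k)>2\theta.\]
\end{proposition}

\begin{proof}
By \eqref{far} and \eqref{banded}, there are $k$ and $s$ with $x_k,Tx_k\in\Z_{(p,s]}$ and $\dist(Tx_k,A_px_k)>\e$. The Hahn-Banach theorem provides a norm-one $f\in\Z_A^*$ that vanishes on $A_px_k$ and has $f(Tx_k)>\e$. Define $b_0z=(0,\varphi_z)\in M_p$, where
\[\varphi_z(c)=\frac{1}{8\Lambda}f\big(E_p(c)P_{(p,s]}z\big),\quad c\in A.\]
By Proposition \ref{BD}, $\|P_{(p,s]}z\|\leq4\|z\|_{\Gamma_s}$, so $\|b_0z\|\leq\|z\|_{\Gamma_s}$ by Proposition \ref{action}. For $a\in A_p$ and $z\in\Z_{(p,\infty)}$, the identity $E_p(c)a=E_p(ca)$ gives $\varphi_{az}=a\varphi_z$. Hence $b_0$ is $(p,q)$-admissible for every $q>s$. Moreover, $b_0x_k=0$ and $\tau(b_0Tx_k)=f(Tx_k)/(8\Lambda)>2\theta$. It remains to take $q$ large and $b\in B_{p,q}$ within $1/q$ of $b_0$.
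\end{proof}

\begin{proposition}
\label{pairs}
For every $p\in\N$ and every even $j$ there are $q>p$, a vector $y$ with $\|y\|\leq1$, and $\eta\in\Gamma_{q-1}$ of weight $j$ with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=25pt]
\item\label{place} $y,Ty\in\Z_{(p,q)}$, and $e_\eta$ is $(p,q)$-admissible.
\item\label{large} $\re\tau(e_\eta Ty)\geq\theta$.
\item\label{small} $\|e_\eta y\|\leq1/m_j$, and $\|d_\xi y\|\leq1/m_j$ for all $\xi\in\Gamma$.
\item\label{other} $|y|_h\leq1/m_{\min\{h,j\}}$ for all $h\neq j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with $\xi_0=(p_0,j)$, where $p_0>\max\{p,j\}$. For $r=1,\ldots,n_j$, apply Proposition \ref{separation} to $p_{r-1}$ and $j$, call the outcome $k_r$, $p_r$, $b_r$, and put $\xi_r=(p_r,\xi_{r-1},b_r)\in\Gamma$. Let
\[\eta=\xi_{n_j},\quad q=p_{n_j}+1,\quad\text{and}\quad y=\frac{m_j}{2n_j}\sum_{r=1}^{n_j}x_{k_r}.\]
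Since $p_0>p$, every term in the analysis \eqref{analysis} of $e_\eta$ vanishes on $\Z_{[1,p]}$ and is $A_p$-linear on $\Z_{(p,q)}$. As $\eta\in\Gamma_{q-1}$, this proves \ref{place}. The analysis also gives
\[e_\eta y=\frac{1}{2n_j}\sum_{r=1}^{n_j}b_rx_{k_r}\quad\text{and}\quad e_\eta Ty=\frac{1}{2n_j}\sum_{r=1}^{n_j}b_rTx_{k_r},\]
whence \ref{large} and the first half of \ref{small}. A map $d_\xi$ is non-zero on at most one $x_{k_r}$, so $\|d_\xi y\|\leq3m_j/(2n_j)\leq1/m_j$. Proposition \ref{sums}, with $\delta=1/m_j$, yields $\|y\|\leq1$ and \ref{other} for $h<j$. For $h>j$ we have $m_h\geq m_j^2$, so \eqref{one exception} gives $|y|_h\leq m_j/(2n_j)+1/(2m_j)\leq1/m_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}\,\ref{orbit}]
Fix an odd $j$ and put $N=n_j$, $p_0=j$, and $\xi_0=(p_0,j)$. For $i=1,\ldots,N$, apply Proposition \ref{pairs} to $p_{i-1}$ and the even number $j_i=\sigma(\xi_{i-1})$, call the outcome $p_i$, $y_i$, $\eta_i$, and put $\xi_i=(p_i,\xi_{i-1},e_{\eta_i})\in\Gamma$. Let $y=\sum_{i=1}^Ny_i$. By \eqref{analysis},
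\begin{equation}
\label{lower}
\|Ty\|\geq\re\tau(e_{\xi_N}Ty)=\frac{1}{m_j}\sum_{i=1}^N\re\tau(e_{\eta_i}Ty_i)\geq\frac{\theta N}{m_j}.
\end{equation}

\begin{claim}
For all $h\geq j$ and $F\subset[1,N]$, $|y_F|_h\leq3+\#F/m_j^2$.
\end{claim}

Granting the claim, Proposition \ref{sums} gives $\|y\|\leq2N/m_j^2$. With \eqref{lower}, this shows that $\|T\|\geq\theta m_j/2$ for every odd $j$, which is the desired contradiction.

We turn to the claim. By Proposition \ref{pairs}\,\ref{other} and Remark \ref{disjoint}, $H(y_i)\subset[j_i,p_i)$, and $j_i\geq p_{i-1}$ by the choice of $\sigma$. So the sets $H(y_i)$ are pairwise disjoint, and \eqref{one exception} settles the case $h>j$.

For $h=j$, let $\gamma$ have weight $j$ and chain $\xi'_0$, $\xi'_r=(p'_r,\xi'_{r-1},b'_r)$, where $1\leq r\leq\ell\leq N$. As $j$ is odd, $b'_r=e_{\eta'_r}$ for some $\eta'_r$ of weight $j'_r=\sigma(\xi'_{r-1})$. Elements of weight $j$ have rank at least $j$, so all the numbers $j_i$ and $j'_r$ are at least $N$. Since $m_N\geq N^2$, parts \ref{small} and \ref{other} of Proposition \ref{pairs} show that $\|d_{\xi'_r}y_i\|\leq N^{-2}$ for all $r$ and $i$, and that
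\[\|b'_ry_i\|\leq N^{-2}\quad\text{whenever }j'_r\neq j_i\text{ or }b'_r=e_{\eta_i}.\]
Suppose that a pair $(r,i)$ meets neither condition. Then $\xi'_{r-1}=\xi_{i-1}$, because $\sigma$ is injective. An element determines its chain, so $r=i$, and $i$ is the first index at which $b'_i\neq e_{\eta_i}$. There is thus at most one such pair, and for it $\|b'_ry_i\|\leq1$. Summing over all pairs in \eqref{analysis}, we conclude that
\[\|e_\gamma y_F\|\leq\frac{(N+1)N}{N^2}+\frac{1}{m_j}\Big(\frac{N^2}{N^2}+1\Big)\leq3.\qedhere\]
\end{proof}

\section{Open problems and directions}

We close with two questions about the limits of the method. The projections $E_n$ served only to define the spaces $M_n$ and to turn a functional into a module map in Proposition \ref{separation}.

\begin{problem}
Is a unital Banach algebra a Calkin algebra whenever it contains an increasing sequence of finite-dimensional subalgebras with dense union?
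\end{problem}

Our fibres $M_n$ contain both $A_n$ and a copy of $A_n^*$. This keeps the proof short, but it gives up the local $\ell_\infty$ structure of the space in \cite{MP}.

\begin{problem}
Which algebras satisfying Assumption \ref{algebra} are Calkin algebras of $\mathscr{L}_\infty$-spaces?
\end{problem}

\end{document}
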